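# The Jouhet–Zeng identities by telescoping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two bounded Hall–Littlewood summations of Jouhet and Zeng. In the shuffle algebra, the sum over sign sequences with bound $k$ is a product of two factors. This product telescopes to the cases $k=0$ and $k=1$, which a degree count settles. The proof uses only the definition of the Hall–Littlewood polynomials and the $q$-binomial theorem. We also derive the two-parameter identity of Rains and Warnaar and the key $q$-series identity of Jouhet and Zeng.

## 1. Introduction

Write $(a;q)_m=\prod_{j=0}^{m-1}(1-aq^j)$, $(a,b;q)_m=(a;q)_m(b;q)_m$, $(q)_m=(q;q)_m$, and ${n\brack r}=(q)_n/((q)_r(q)_{n-r})$.

Let $X=\{x_1,\dots,x_n\}$. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$, let $m_i$ be the number of entries equal to $i$, and let $\lambda'$ be the conjugate partition. The Hall–Littlewood polynomial is [M, III (2.2)]

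$$
P_\lambda(X)=\sum_{\sigma\in S_n/S_n^\lambda}\sigma\Big(x_1^{\lambda_1}\cdots x_n^{\lambda_n}\prod_{\lambda_i>\lambda_j}\frac{x_i-qx_j}{x_i-x_j}\Big),\tag{1}
$$

where $S_n^\lambda$ is the stabilizer of $\lambda$. For $\xi\in\{\pm1\}^n$ put $X^\xi=\{x_1^{\xi_1},\dots,x_n^{\xi_n}\}$, and define

$$
\Phi_a(X)=\prod_i\frac{1+ax_i}{1-x_i}\prod_{i<j}\frac{1-qx_ix_j}{1-x_ix_j}.
$$

**Theorem 1** (Jouhet–Zeng [JZ, Theorem 1]). *For all $n\ge0$ and $k\ge1$,*

$$
\sum_{\substack{\lambda_1\le k\\ \lambda'\text{ even}}}\ \prod_{i=1}^{k-1}(q;q^2)_{m_i/2}\;P_\lambda(X)
=\sum_{\substack{\xi\in\{\pm1\}^n\\ \xi_1\cdots\xi_n=1}}\Phi_{-1}(X^\xi)\prod_i x_i^{k(1-\xi_i)/2},\tag{A}
$$

$$
\sum_{\lambda_1\le k}\ \prod_{i=1}^{k-1}\frac{(q)_{m_i}}{(q^2;q^2)_{\lfloor m_i/2\rfloor}}\;P_\lambda(X)
=\sum_{\xi\in\{\pm1\}^n}\Phi_{-q}(X^\xi)\prod_i x_i^{k(1-\xi_i)/2}.\tag{B}
$$

The 2001 preprint prints the subscript $m_i/2$ in (A) as $m_i$. This is a misprint, as the proof there and the case $n=k=2$ both show.

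### Previous proofs

Jouhet and Zeng use Macdonald's partial fraction method [M, pp. 232–234]. They form a generating function in $k$, expand it over all filtrations of $X$, and find each residue by splitting filtrations in two. They do this once for each identity. The method needs the unbounded summations ($k=\infty$) as input.

The same method gave Stembridge's identity for even partitions [S] and the bounded Kawanaka identity of Ishikawa, Jouhet and Zeng [IJZ]. It also gave Warnaar's extension of (B) to $\Phi_a$ for every $a$ [W, Proposition 1.1].

Rains and Warnaar [RW] found a second method, which reaches Macdonald polynomials and gives a two-parameter extension of (B). It rests on Macdonald–Koornwinder theory and the evaluation of virtual Koornwinder integrals. He and Wheeler [HW] deduce a bounded sum of skew Hall–Littlewood polynomials from work of Finn and Vanicat on Koornwinder polynomials. For the Schur case $q=0$ of (B), Bressoud [B] gave an elementary induction on $n$.

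### What is new

The identities in this paper are known. What is new, to my knowledge, is their proof through the factorization (8), which reduces every bound $k$ to the bounds $0$ and $1$. It needs no generating function in $k$, partial fraction expansion, Pieri rule, integral or lattice model. It treats (A) and (B) together. It also does not assume the unbounded summations, which become corollaries.

The ingredients are classical. The product (2) is a shuffle product of Feigin–Odesskii type, and its relation to Hall–Littlewood polynomials is well known [N, OS]. Lemma 2 is textbook material [M, III.1–2]. The first evaluation in Lemma 3 is a form of Macdonald's formula for the Poincaré polynomial of type $B$ [M2], and the second is noted in [W] as a consequence of the bounded identity. We prove both lemmas directly.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 are supplements.

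## 2. Proof of Theorem 1

Both identities are polynomial in $q$, so we fix $q\in\mathbb C$ with $0<|q|<1$. Fix also $a\in\mathbb C$, write $\Phi=\Phi_a$, and for $k\ge0$ put

$$
R_k(X)=\sum_{\xi\in\{\pm1\}^n}\Phi(X^\xi)\prod_i x_i^{k(1-\xi_i)/2}.
$$

### 2.1. Both sides are shuffle products

For disjoint sets of variables $Y,Z$ let

$$
p(Y)=\prod_{y\in Y}y,\qquad \omega(Y,Z)=\prod_{y\in Y,\ z\in Z}\frac{y-qz}{y-z}.
$$

Let $\mathcal A$ be the space of sequences $f=(f_n)_{n\ge0}$, where $f_n$ is a symmetric rational function of $n$ variables. Write $f(X)=f_{|X|}(X)$, and define

$$
(f*g)(X)=\sum_{X=Y\sqcup Z}f(Y)\,g(Z)\,\omega(Y,Z).\tag{2}
$$

This product is associative, because every bracketing of $f^{(k)}*\dots*f^{(0)}$ gives

$$
\sum_{X=X_k\sqcup\dots\sqcup X_0}\ \prod_i f^{(i)}(X_i)\prod_{i>j}\omega(X_i,X_j).\tag{3}
$$

Empty blocks are allowed. The unit $\mathbf 1$ equals $1$ on the empty set and $0$ elsewhere. Every $f$ with $f(\emptyset)=1$ has the two-sided inverse $\sum_{j\ge0}(\mathbf 1-f)^{*j}$, a finite sum on each $X$.

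Since $p(Y\sqcup Z)=p(Y)p(Z)$, the map

$$
(Tf)(X)=p(X)f(X)
$$

is an automorphism of $\mathcal A$. We write $Tf*g$ for $(Tf)*g$.

Call $c\in\mathcal A$ a *constant* if $c(X)$ is a number $c(|X|)$. Let $E$ be the constant with $E(m)=1$ for all $m$. If $\lambda_1\le k$, the cosets in (1) correspond to the decompositions in (3) with $|X_i|=m_i$. So for any constants $c_0,\dots,c_k$,

$$
(T^kc_k*\dots*Tc_1*c_0)(X)=\sum_{\lambda_1\le k}\ \prod_{i=0}^k c_i(m_i)\;P_\lambda(X).\tag{4}
$$

Next let $\bar\Phi(X)=\Phi(x_1^{-1},\dots,x_n^{-1})$. Given $\xi$, put $Y=\{x_i:\xi_i=-1\}$ and $Z=X\setminus Y$. Since $\frac{1-qz/y}{1-z/y}=\frac{y-qz}{y-z}$, the $\xi$-term of $R_k$ is $p(Y)^k\,\bar\Phi(Y)\,\Phi(Z)\,\omega(Y,Z)$. Hence

$$
R_k=T^k\bar\Phi*\Phi.\tag{5}
$$

### 2.2. The cases $k=0$ and $k=1$

A symmetric rational function $F$ cannot have a simple pole along $x_i=x_j$. Indeed, $(x_i-x_j)F$ would be regular there and antisymmetric in $x_i,x_j$, so it would vanish there.

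**Lemma 2.** *With $e_r$ the elementary symmetric polynomial,*

$$
\sum_{Y\subseteq X,\ |Y|=r}\omega(Y,X\setminus Y)={n\brack r},\qquad
\sum_{Y\subseteq X,\ |Y|=r}p(Y)\,\omega(Y,X\setminus Y)=e_r(X).
$$

*Proof.* By the remark above, both sums are polynomials. The first has degree $0$, so we may evaluate it at $x_i=q^{i-1}$. A term then vanishes if $x_{i+1}\in Y$ and $x_i\notin Y$ for some $i$. Only $Y=\{x_1,\dots,x_r\}$ remains, and it gives $\prod_{i\le r<j}\frac{1-q^{j-i+1}}{1-q^{j-i}}={n\brack r}$.

The second sum is symmetric, homogeneous of degree $r$, and of degree at most $1$ in each variable. So it is a multiple of $e_r$. Setting $x_n,\dots,x_{r+1}$ to $0$ in turn leaves $x_1\cdots x_r$. ∎

**Lemma 3.** *$R_0(X)=(a;q)_n$ and $R_1(X)=\prod_i(1+x_i)$.*

*Proof.* Both are clear for $n=0$. For $n\ge1$ put $x=x_n$ and $X'=X\setminus\{x\}$, and regard $R_k(X)$ as a function $R(x)$. Let $s_\eta$, for $\eta\in\{\pm1\}^{n-1}$, be the terms of $R_k(X')$. Summing over $\xi_n$ first gives

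$$
R(x)=\sum_\eta s_\eta\big(\phi_\eta(x)+x^k\phi_\eta(1/x)\big),\qquad
\phi_\eta(x)=\frac{1+ax}{1-x}\prod_{j<n}\frac{1-qxx_j^{\eta_j}}{1-xx_j^{\eta_j}}.
$$

We have $\phi_\eta(0)=1$ and $\phi_\eta(\infty)=-aq^{n-1}$. Therefore

$$
R(x)=x^kR(1/x),\qquad
R(0)=\begin{cases}(1-aq^{n-1})\,R_0(X'),&k=0,\\ R_k(X'),&k\ge1.\end{cases}\tag{6}
$$

The only possible finite poles of $R$ are simple poles at $x_j$, $1/x_j$ and $1$. Symmetry excludes $x_j$, and then (6) excludes $1/x_j$. The function $g(x)=(1-x)R(x)$ satisfies $g(x)=-x^{k+1}g(1/x)$, so $g(1)=0$, which excludes $1$.

Thus $R$ is a polynomial with $R(x)=x^kR(1/x)$. It equals $R(0)$ if $k=0$, and $(1+x)R(0)$ if $k=1$. The lemma follows from (6) by induction on $n$. ∎

So $R_0$ is a constant. Also, since $\prod_i(1+x_i)=\sum_r e_r$, the two lemmas give

$$
T\bar\Phi*\Phi=TE*E.\tag{7}
$$

### 2.3. Telescoping

From $R_0=\bar\Phi*\Phi$ we get $\Phi*R_0^{-1}*\bar\Phi=\mathbf 1$. Apply $T^{k-1},\dots,T$ to this equation and insert the results between the two factors of (5):

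$$
T^k\bar\Phi*\Phi=(T^k\bar\Phi*T^{k-1}\Phi)*T^{k-1}R_0^{-1}*(T^{k-1}\bar\Phi*T^{k-2}\Phi)*\dots*TR_0^{-1}*(T\bar\Phi*\Phi).\tag{8}
$$

By (7), each bracket $T^{i+1}\bar\Phi*T^i\Phi$ equals $T^{i+1}E*T^iE$. Collecting equal powers of $T$, we obtain

$$
\boxed{\,T^k\bar\Phi*\Phi=T^kE*T^{k-1}H*\dots*TH*E,\qquad H=E*R_0^{-1}*E.\,}\tag{9}
$$

### 2.4. The coefficients

By Lemma 2, the constants form a subalgebra of $\mathcal A$, and $c\mapsto\hat c=\sum_m c(m)t^m/(q)_m$ is an isomorphism from it onto $\mathbb C[[t]]$. The $q$-binomial theorem [GR, §1.3] states that

$$
\sum_{m\ge0}\frac{(a;q)_m}{(q)_m}t^m=\frac{(at;q)_\infty}{(t;q)_\infty}.
$$

This series is $\hat R_0$, and its case $a=0$ is $\hat E$. So $H$ is the constant with

$$
\hat H=\frac1{(t;q)_\infty\,(at;q)_\infty}.\tag{10}
$$

**Proof of (B).** Take $a=-q$. Then

$$
\hat H=\frac{1+t}{(t^2;q^2)_\infty}=\sum_{m\ge0}\frac{t^m}{(q^2;q^2)_{\lfloor m/2\rfloor}},
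$$

so $H(m)=(q)_m/(q^2;q^2)_{\lfloor m/2\rfloor}$. By (4) and (5), equation (9) is (B).

**Proof of (A).** Take $a=-1$. Then $\hat H=1/(t^2;q^2)_\infty$, so $H(m)=(q;q^2)_{m/2}$ for even $m$, and $H(m)=0$ for odd $m$.

For $f\in\mathcal A$, let $f^+$ agree with $f$ on sets of even size and vanish on sets of odd size. Negating all variables fixes $\Phi_{-1}$, $\bar\Phi_{-1}$ and $\omega$, and multiplies $p(Y)$ by $(-1)^{|Y|}$. So averaging (7) over $X$ and $-X$ gives

$$
T\bar\Phi^+*\Phi=TE^+*E.
$$

Now make the insertions of (8) in $T^k\bar\Phi^+*\Phi$. Only the first bracket changes, and we get

$$
T^k\bar\Phi^+*\Phi=T^kE^+*T^{k-1}H*\dots*TH*E.
$$

The left side is the sum over $\xi$ in (A). By (4), the right side is the sum over $\lambda$ in (A), because $\lambda'$ is even exactly when $m_1,\dots,m_k$ are all even. This proves Theorem 1. ∎

**Remark.** Put $h_m(v,w)=\sum_j{m\brack j}v^jw^{m-j}$. For general $a$, (10) gives $H(m)=h_m(1,a)$, a Rogers–Szegő polynomial. So (9) is Warnaar's identity, which contains Macdonald's ($a=0$) and that of [IJZ] ($a=q^{1/2}$).

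If $X$ is replaced by $\varepsilon X$, every term of $R_k$ with $Y\ne\emptyset$ is $O(\varepsilon^k)$. Letting $k\to\infty$ therefore gives the unbounded summation $\sum_\lambda\prod_{i\ge1}h_{m_i}(1,a)\,P_\lambda=\Phi_a$.

## 3. Supplement: the two-parameter identity

Telescoping in steps of two proves the Hall–Littlewood identity of Rains and Warnaar [RW, §4.1]. They express its right side as a $BC_n$ Hall–Littlewood polynomial. The case $a=b=0$ is Stembridge's identity. Put

$$
\Psi(X)=\prod_i\frac{(1+ax_i)(1+bx_i)}{1-x_i^2}\prod_{i<j}\frac{1-qx_ix_j}{1-x_ix_j}.
$$

**Theorem 4** (Rains–Warnaar). *For $k\ge1$,*

$$
\sum_{\lambda_1\le2k}\ \prod_{i=1}^k h_{m_{2i-1}}(a,b)\prod_{i=1}^{k-1}h_{m_{2i}}(1,ab)\;P_\lambda(X)=\sum_{\xi\in\{\pm1\}^n}\Psi(X^\xi)\prod_i x_i^{k(1-\xi_i)}.
$$

*Proof.* Define $R_k$ with $\Psi$ in place of $\Phi$, and repeat the proof of Lemma 3 for even $k$. The first factor of $\phi_\eta$ becomes $(1+ax)(1+bx)/(1-x^2)$, so (6) holds with $ab$ in place of $a$. There is no pole at $x=-1$, because $g(x)=(1+x)R(x)$ satisfies $g(x)=x^{k+1}g(1/x)$ and $k+1$ is odd. Hence $R_0(X)=(ab;q)_n$. Also $R_2(X)$ is a polynomial of degree at most $2$ in $x=x_n$, and its $x^2$-coefficient is $R_2(X')$.

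Let $U(X)=\prod_i(x_i+a)(x_i+b)$. We show by induction on $n$ that

$$
R_2=U*R_0.\tag{11}
$$

The case $n=0$ is clear. Both sides are polynomial in $a,b$, so assume $a\neq b$ and $a,b\notin\{0,\pm1\}$. By symmetry $(U*R_0)(X)$ has no poles. It has degree at most $2$ in $x$, with $x^2$-coefficient $(U*R_0)(X')$. So the $x^2$-coefficients in (11) agree, and it suffices to compare the values at $x=-a$ and $x=-b$.

At $x=-a$, each side equals $1-ab$ times its own value on $X'$ with $a$ replaced by $qa$:

- On the left, $\phi_\eta(-1/a)=0$ and $\phi_\eta(-a)=(1-ab)\prod_{j<n}(1+qax_j^{\eta_j})/(1+ax_j^{\eta_j})$.
- On the right, the terms of (2) with $x\in Y$ vanish. In the others, use $\omega(Y,\{-a\})=\prod_{y\in Y}(y+qa)/(y+a)$ and $(ab;q)_{m+1}=(1-ab)(qab;q)_m$.

These values agree by induction. The same holds at $x=-b$, which proves (11).

Let $E_v$ be the constant $m\mapsto v^m$. By Lemma 2, $(E_v*E_w)(m)=h_m(v,w)$ and $(TE_v*E_w)(X)=\prod_i(vx_i+w)$. Multiplication by $\prod_i(x_i+b)$ is an automorphism of $\mathcal A$ that commutes with $T$. Applying it to $TE*E_a$ gives

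$$
U=T(TE*E_b)*(TE_a*E_{ab}).
$$

The $q$-binomial theorem gives $E_{ab}*R_0=E$. So (11) becomes

$$
T^2\bar\Psi*\Psi=T^2E*TG*E,\qquad G=E_b*E_a.
$$

Now use (8) with $T^2$ and $\Psi$ in place of $T$ and $\Phi$:

$$
R_{2k}=T^{2k}E*T^{2k-1}G*T^{2k-2}H*\dots*T^2H*TG*E,
$$

where $H=E*R_0^{-1}*E=E_{ab}*E$. The theorem follows from (4). ∎

## 4. Supplement: the key $q$-series identity

Jouhet and Zeng obtain their Rogers–Ramanujan type identities from their Theorem 2, which they prove by a further partial fraction argument. We deduce it from (A). Put

$$
u_r=(\alpha,\beta;q^{-2})_r,\qquad
F_r=\frac{(\alpha zq^{2r+1},\,\beta zq^{2r+1};q^2)_\infty}{(zq^{4r+1},\,\alpha\beta zq;q^2)_\infty}.
$$

**Theorem 5** ([JZ, Theorem 2]). *For $k\ge1$, as power series in $z$,*

$$
\sum_{\mu_1\ge\dots\ge\mu_k\ge0}\frac{z^{|\mu|}\,q^{\sum_i\binom{2\mu_i}2}\,u_{\mu_1}}{(q)_{2\mu_k}\prod_{i<k}(q^2;q^2)_{\mu_i-\mu_{i+1}}}
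=\sum_{r\ge0}\frac{z^{kr}q^{(k+1)\binom{2r}2}}{(q)_{2r}}\,\frac{(z,zq^{4r-1};q^2)_\infty}{(zq^{2r-1};q)_\infty}\,u_rF_r.\tag{12}
$$

*Proof.* First let $n=2N$ and $(\alpha,\beta)=(q^n,q^{n-1})$. Then $u_r=(q)_n/(q)_{n-2r}$ for $r\le N$, and $u_r=0$ for $r>N$. Put $x_i=z^{1/2}q^{i-1}$ in (A).

As in Lemma 2, only the identity coset contributes to (1), and

$$
P_\lambda=z^{|\lambda|/2}\,q^{\sum_i\binom{\lambda'_i}2}\,\frac{(q)_n}{\prod_{i\ge0}(q)_{m_i}}.
$$

With $\lambda'=2\mu$, the left side of (A) becomes the left side of (12).

On the right side of (A), only the sets $Y=\{x_1,\dots,x_{2r}\}$ contribute. For these, $p(Y)^k=z^{kr}q^{k\binom{2r}2}$ and $\omega(Y,Z)=u_r/(q)_{2r}$. In terms of

$$
\rho_m(w)=\prod_{1\le i<j\le m}\frac{1-wq^{i+j-1}}{1-wq^{i+j-2}}=\frac{(w;q^2)_m}{(w;q)_m}=\frac{(wq^m;q)_\infty}{(wq,wq^{2m};q^2)_\infty},
$$

the remaining two factors are

$$
\bar\Phi_{-1}(Y)=\frac{q^{\binom{2r}2}}{\rho_{2r}(z/q)}=q^{\binom{2r}2}\frac{(z,zq^{4r-1};q^2)_\infty}{(zq^{2r-1};q)_\infty},\qquad
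\Phi_{-1}(Z)=\rho_{n-2r}(zq^{4r})=F_r.
$$

So (12) holds at $(\alpha,\beta)=(q^{2N},q^{2N-1})$ for every $N\ge0$.

For general $\alpha,\beta$ we use the $q$-Gauss sum [GR, §1.5]:

$$
\sum_{j\ge0}\frac{(A,B;q^2)_j}{(q^2,C;q^2)_j}\Big(\frac C{AB}\Big)^j=\frac{(C/A,C/B;q^2)_\infty}{(C,C/(AB);q^2)_\infty}.
$$

With $A=q^{2r}/\alpha$, $B=q^{2r}/\beta$ and $C=zq^{4r+1}$, and by continuity if $\alpha\beta=0$, it gives

$$
u_rF_r=\sum_{j\ge0}\frac{z^jq^{4rj+\binom{2j}2}}{(q^2,zq^{4r+1};q^2)_j}\,u_{r+j}.
$$

So the difference of the two sides of (12) has the form $\sum_{M\ge0}\gamma_Mu_M$, where $\gamma_M\in z^M\mathbb C[[z]]$ does not depend on $\alpha,\beta$. This difference vanishes at $(q^{2N},q^{2N-1})$, where $u_N\ne0$ and $u_M=0$ for $M>N$. By induction on $N$, every $\gamma_N$ is zero. ∎
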